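\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\CH}{{\sf CH}}

\begin{document}

\title[Fr\'echet--Urysohn dual ball with a nonseparable measure]
{A Fr\'echet--Urysohn dual ball with a nonseparable measure, and why CH is not enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming $\diamondsuit$, we construct a compact space $K$ carrying a Radon
measure of uncountable Maharam type such that the dual ball of $C(K)$, and
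hence the space $P(K)$ of Radon probability measures, is Fr\'echet--Urysohn
in the weak$^*$ topology. This strengthens a theorem of Koszmider and Silber,
who obtained countable tightness, and answers questions of theirs and of
Plebanek and Sobota. We also prove that $\diamondsuit$ cannot be replaced by
the continuum hypothesis in either result: it is consistent with \CH\ that all
Radon measures on $K$ are separable whenever $P(K)$ is countably tight.
\end{abstract}

\maketitle

\section{Introduction}

Whether a topologically small compact space can carry a nonseparable Radon
measure depends on the axioms of set theory. Under \CH\ there are first
countable examples, going back to Haydon \cite{haydon} and Kunen \cite{kunen}.
Under ${\sf MA}(\omega_1)$, by a theorem of Fremlin \cite{fremlin}, every
compact space with such a measure maps onto $[0,1]^{\omega_1}$, and so has
uncountable tightness.

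Smallness of the space $P(K)$ of Radon probability measures on $K$ is a more
severe restriction; see the survey \cite{survey}. In {\sf ZFC}, all measures on
$K$ are separable if $P(K)$ is first countable (\cite{pol,KP}), or if
$P(K\times K)$ is countably tight (Plebanek and Sobota \cite{PS}). Koszmider and
Silber \cite{KS} showed that under $\diamondsuit$ countable tightness of $P(K)$
itself is compatible with a nonseparable measure on $K$. They left open whether
$P(K)$ can be made sequential, whether it can be made hereditarily separable,
and whether \CH\ suffices for their result. We settle all three problems.

\begin{theorem}\label{main1}
Assume $\diamondsuit$. There is a compact space $K$ carrying a nonseparable
Radon probability measure such that $B_{C(K)^*}$, and so $P(K)$, is
Fr\'echet--Urysohn in the weak$^*$ topology.
\end{theorem}

\begin{theorem}\label{main2}
If {\sf ZFC} is consistent, then so is ${\sf ZFC}+\CH$ together with the
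following statement: if $K$ is compact and $P(K)$ is countably tight, then every
Radon probability measure on $K$ is separable.
\end{theorem}

The remaining problem is decided by an elementary observation, which may well
be known.

\begin{proposition}\label{nohs}
If $K$ carries a nonseparable Radon probability measure, then $P(K)$ has an
uncountable discrete subspace, and so is not hereditarily separable.
\end{proposition}

The space of Theorem \ref{main1} is built by the scheme of \cite{KS}, which
derives from \cite{haydon}; the use of $\diamondsuit$ to guess families of
measures also follows \cite{KS}. The difference is in the successor step. There
one preserves cluster points. We preserve convergent sequences, by first making
their atoms decay quickly and then choosing the new coordinate at random.

For Theorem \ref{main2} we force with countable conditions and ``promises''.
This method is due to Shelah \cite{shelah} and was developed for topological
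purposes by Eisworth and Roitman \cite{ER}, Eisworth and Nyikos \cite{EN}, and
Dow and Eisworth \cite{DE}. Their topological arguments need a countably compact
noncompact space. When $P(K)$ is not sequential it contains one, and we are
essentially in the situation of \cite{DE}; we include a proof for this case so
that a single iteration can be used. The new case is that of sequential $P(K)$.
There the role of countable compactness is taken over by sets of measures defined
through conditional expectations (Section \ref{s-targets}).

Theorem \ref{main1} gives a negative answer, under $\diamondsuit$, to the part of
\cite[Problem 5.10]{PS} which asks whether all measures on $K$ are countably
determined when $P(K)$ is Fr\'echet--Urysohn. Indeed, countably determined measures
are separable. Moreover, by \cite[Theorem 5.6]{PS} a nonseparable measure on $K$
prevents $C(K\times K)$ from having Corson's property (C). So we obtain:

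\begin{corollary}
Assume $\diamondsuit$. There is a compact $K$ such that the dual ball of $C(K)$
is weak$^*$ Fr\'echet--Urysohn while $C(K\times K)$ fails property {\rm (C)}.
\end{corollary}

The two theorems together yield:

\begin{corollary}
The existence of a compact $K$ with a nonseparable measure and with $P(K)$
countably tight (respectively sequential, Fr\'echet--Urysohn) is independent of
${\sf ZFC}+\CH$.
\end{corollary}

Our forcing uses countable tightness itself, rather than its convex version. So
the following remains undecided here.

\begin{question}
Does \CH\ imply that there is a compact $K$ with a nonseparable measure such that
$C(K)$ has property {\rm (C)}?
\end{question}

Theorem \ref{main1} is proved in Sections \ref{s-system}--\ref{s-space}, and
Theorem \ref{main2}, independently, in Sections \ref{s-forcing}--\ref{s-model}.

\section{Preliminaries}

\subsection{Notation and terminology}

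Spaces are Hausdorff and scalars are real. Measures on a compact space $K$ are
Radon and are identified with elements of $C(K)^*$. Sets of measures carry the
weak$^*$ topology. A probability measure $\mu$ is \emph{separable} if $L_1(\mu)$
is separable. A space is \emph{Fr\'echet--Urysohn} if each point in the closure
of a set is the limit of a sequence from that set.

\subsection{Uncountable discrete sets of measures}

\begin{proof}[Proof of Proposition \ref{nohs}]
Let $\mu\in P(K)$ be nonseparable. By the Hahn--Banach theorem we can choose
recursively $h_\xi\in L_\infty(\mu)$ of norm one, for $\xi<\omega_1$, with
$h_\xi$ annihilating $1$ and all earlier $h_\eta$. The measures $(1+h_\xi)\mu$
are in $P(K)$, distinct, and different from $\mu$. Bessel's inequality gives
$\sum_\xi(\int uh_\xi\,d\mu)^2<\infty$ for $u\in C(K)$. So each neighbourhood of
$\mu$ contains all but finitely many of them, and they form a discrete set.
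\end{proof}

\subsection{Compact spaces of countable tightness}

Items (a) and (b) below are theorems of \v Sapirovski\u\i\ and of \v Cech and
Posp\'\i\v sil (see \cite{juhasz}). Item (c) is due to Ismail and Nyikos
\cite{IN}.

\begin{fact}\label{top}
Let $Z$ be compact.
\begin{enumerate}
\item[(a)] If $Z$ is countably tight, each point of $Z$ has a countable local
$\pi$-base.
\item[(b)] If $|Z|<2^{\omega_1}$, the points of countable character are dense in
$Z$.
\item[(c)] If $2^\omega<2^{\omega_1}$ and all countably compact subsets of $Z$
are closed, then $Z$ is sequential.
\end{enumerate}
\end{fact}

\begin{lemma}\label{pi}
Let $Z$ be compact and countably tight, with a base $\OO$. Let $(C_n)$ be a
decreasing sequence of closed sets and $y\in C=\bigcap_nC_n$. There is a
countable $\mathcal W\subseteq\OO$ whose members meet $C$, such that every open
$O\ni y$ contains $W\cap C_n$ for some $W\in\mathcal W$ and some $n$.
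\end{lemma}

\begin{proof}
Take a countable local $\pi$-base at $y$ in $C$. For each of its members choose
$W\in\OO$ meeting $C$ with $\overline W\cap C$ inside that member. If
$\overline W\cap C\subseteq O$, then $\overline W\cap C_n\subseteq O$ for some
$n$, by compactness.
\end{proof}

\subsection{Iterations which add no reals}

A \emph{model} is a countable elementary submodel of $H(\chi)$, with $\chi$
large and regular, containing the forcing under discussion. A condition is
\emph{totally $M$-generic} if it is a lower bound of a filter generic over the
model $M$. A forcing is \emph{totally proper} if every condition in any model $M$
has a totally $M$-generic extension. Such a forcing adds no $\omega$-sequences of
ground model elements, and each countable subset of its generic filter $G$ has a
lower bound in $G$.

A \emph{tower} is a continuous chain of models $(M_i)_{i\le\gamma}$,
$\gamma<\omega_1$, with $(M_i)_{i\le j}\in M_{j+1}$ for $j<\gamma$. A forcing is
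\emph{${<}\omega_1$-proper} if, for every tower, each condition in $M_0$ has an
extension generic for all $M_i$.

\begin{definition}\label{def-complete}
Let $\PP$ be totally proper and let $\dot\QQ$ be a $\PP$-name for a totally
proper forcing. Then $\dot\QQ$ is \emph{2-complete for $\PP$} if the following
holds. Suppose that $N_0\in N_1\in N_2$ are models with $\PP,\dot\QQ\in N_0$,
that $\bar G\in N_1$ is an $N_0$-generic filter on $\PP\cap N_0$ with a lower
bound, and that $\dot q\in N_0$ names a condition of $\dot\QQ$. Then the ground
model contains a filter $G'$ containing $\dot q$, generic over $N_0[\bar G]$ for
the interpretation of $\dot\QQ$, such that every lower bound of $\bar G$ which is
$N_1$-generic and $N_2$-generic forces that $G'$ has a lower bound in $\dot\QQ$.
\end{definition}

We use two iteration theorems. The first is the version, due to Eisworth and
Nyikos \cite{EN}, of a theorem of Shelah; they need only a weak form of
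${<}\omega_1$-properness. The second is from \cite[Chapter VIII, \S2]{shelah}.

\begin{fact}\label{iteration}
Let $(\PP_\xi,\dot\QQ_\xi)_{\xi<\kappa}$ be a countable support iteration with
limit $\PP_\kappa$.
\begin{enumerate}
\item[(a)] If each $\dot\QQ_\xi$ is forced to be totally proper and
${<}\omega_1$-proper, and is 2-complete for $\PP_\xi$, then $\PP_\kappa$ is
totally proper.
\item[(b)] If \CH\ holds, $\kappa\le\omega_2$, and each $\dot\QQ_\xi$ is forced
to be proper and to have the $\aleph_2$-p.i.c., then $\PP_\kappa$ has the
$\aleph_2$-c.c.
\end{enumerate}
\end{fact}

The $\aleph_2$-p.i.c.\ for $\QQ$ is a special case of the following property,
which is the one we verify.
\begin{itemize}
\item[(I)] If $\iota:M\to M'$ is an isomorphism of models fixing $M\cap M'$
pointwise and $p\in\QQ\cap M$, then some $M$-generic $q\le p,\iota(p)$ forces
that $r\in\dot G\Leftrightarrow\iota(r)\in\dot G$ for all $r\in\QQ\cap M$.
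\end{itemize}

\section{The inverse system and its measures}\label{s-system}

We consider compact sets $K_\alpha\subseteq\{-1,1\}^\alpha$ for
$\omega\le\alpha\le\omega_1$, with projections
$\pi_{\alpha,\beta}:K_\beta\to K_\alpha$. We start with
$K_\omega=\{-1,1\}^\omega$ and take inverse limits at limit ordinals. The
successor step is given by a closed $F_\alpha\subseteq K_\alpha$ and a continuous
$\phi_\alpha:K_\alpha\setminus F_\alpha\to\{-1,1\}$:
\[
K_{\alpha+1}=\{(x,\phi_\alpha(x)):x\notin F_\alpha\}\cup(F_\alpha\times\{-1,1\}).
\]
We extend $\phi_\alpha$ by $0$ on $F_\alpha$. We write $K=K_{\omega_1}$, denote
the $\alpha$-th coordinate function by $w_\alpha$, and denote the projection of
a measure $\sigma$ to $K_\alpha$ by $\sigma|\alpha$.

A measure $\sigma$ on $K_\alpha$ has \emph{canonical extensions} $\sigma^\beta$
to $K_\beta$ for $\alpha\le\beta\le\omega_1$: at successor steps we spread the
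mass evenly over each fibre, and at limits we take inverse limits. Every element
of $C(K_{\alpha+1})$ has the form $u+vw_\alpha$ with $u,v\in C(K_\alpha)$, and
\begin{equation}\label{ext}
\sigma^{\alpha+1}(u+vw_\alpha)=\int(u+v\phi_\alpha)\,d\sigma .
\end{equation}
The map $\sigma\mapsto\sigma^\beta$ is linear and positive,
$\sigma^\beta|\alpha=\sigma$, and $(\sigma^\beta)^\gamma=\sigma^\gamma$. For
$\sigma\ge0$ and $f\in L_1(\sigma)$ we have
$(f\sigma)^\beta=(f\circ\pi_{\alpha,\beta})\sigma^\beta$ by induction on
$\beta$. Also $\sigma^\beta(\{x\})\le\sigma(\{x|\alpha\})$ for $\sigma\geq 0$,
so canonical extensions do not enlarge atoms.

Let $\mu_\omega$ be the uniform product measure, $\mu_\alpha=(\mu_\omega)^\alpha$
and $\mu=\mu_{\omega_1}$. These measures are atomless. As in \cite{KS}, we
require that $\mu_\alpha(F_\alpha)$ be bounded away from zero and that Haydon's
condition hold:
\begin{itemize}
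\item[(H1)] $\mu_\alpha(F_\alpha)\ge1/2$ for $\omega\le\alpha<\omega_1$.
\item[(H2)] If $\beta<\omega_1$ and $E\subseteq K_\beta$ is Borel and
$\mu_\beta$-null, then $F_\gamma\cap\pi_{\beta,\gamma}^{-1}[E]=\emptyset$ for
all sufficiently large $\gamma<\omega_1$.
\end{itemize}
The next lemma is essentially contained in \cite[Section 3]{KS}.

\begin{lemma}\label{canonical}
Under {\rm (H1)} and {\rm (H2)}, the measure $\mu$ is nonseparable, and every
$\sigma\in C(K)^*$ equals $(\sigma|\alpha)^{\omega_1}$ for all sufficiently large
$\alpha<\omega_1$.
\end{lemma}

\begin{proof}
For $\omega\le\beta<\alpha$ we have
$\int|w_\alpha-w_\beta|\,d\mu\ge\mu_\alpha(F_\alpha)\ge1/2$, so $\mu$ is
nonseparable.

For the second claim we may assume that $\sigma\ge0$ and that $\sigma\ll\mu$ or
$\sigma\perp\mu$. In the first case the density can be taken to be a Baire
function. It then has the form $f\circ\pi_{\alpha,\omega_1}$ with
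$\alpha<\omega_1$, and $\sigma=(f\mu_\alpha)^{\omega_1}$. In the second case
$\sigma$ is concentrated on a $\mu$-null Baire set
$\pi_{\beta,\omega_1}^{-1}[E]$ with $\beta<\omega_1$. By (H2) there is $\alpha$
such that $(\sigma|\gamma)(F_\gamma)=0$ for all $\gamma\ge\alpha$. For these
$\gamma$, the only positive measure on $K_{\gamma+1}$ projecting to
$\sigma|\gamma$ is the canonical extension. By induction,
$\sigma|\gamma=(\sigma|\alpha)^\gamma$ for $\alpha\le\gamma\le\omega_1$.
\end{proof}

\section{One random extension}

In this section $L$ is compact, metrizable and zero-dimensional. Consider a
convergent sequence $\sigma_n\to\sigma$ of positive measures on $L$ of norm at
most one. We call it \emph{atomic} if $\sigma$ is concentrated on a countable set,
and \emph{diffuse} if $\sigma_n(\{x\})<2^{-n}$ for all $n$ and $x$.

\begin{lemma}\label{decomposition}
Every convergent sequence in $B_{C(L)^*}$ has a subsequence which is a linear
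combination of two atomic and two diffuse sequences.
\end{lemma}

\begin{proof}
We may assume that the positive and the negative parts converge. Both kinds of
sequences are closed under taking subsequences. So it suffices to split a
subsequence of a positive sequence $\sigma_n\to\sigma$ into an atomic and a
diffuse one.

Let $\sigma'$ be the atomic part of $\sigma$ and $\sigma''=\sigma-\sigma'$. Take
continuous $0\le f_k\le1$ with $f_k\sigma\to\sigma'$ in norm. Since
$f_k\sigma_n\to f_k\sigma$ for each $k$ and the ball is metrizable, there are
$n_1<n_2<\dots$ with $f_k\sigma_{n_k}\to\sigma'$. Then
$\rho_k=(1-f_k)\sigma_{n_k}\to\sigma''$. For each $\varepsilon>0$, the space $L$
has a finite partition into clopen sets of $\sigma''$-measure less than
$\varepsilon$. Hence $\sup_x\rho_k(\{x\})\to0$, and a subsequence of $(\rho_k)$
is diffuse.
\end{proof}

\begin{lemma}\label{random}
Let $F\subseteq L$ be closed, and for each $k\in\omega$ let
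$\sigma^k_n\to\sigma^k$ be a diffuse sequence. There is a continuous
$\phi:L\setminus F\to\{-1,1\}$ such that for all $k$ and all $v\in C(L)$
\[
\int_{L\setminus F}v\phi\,d\sigma^k_n\longrightarrow
\int_{L\setminus F}v\phi\,d\sigma^k .
\]
\end{lemma}

\begin{proof}
Write $L\setminus F$ as a disjoint union of clopen sets $D_m$, $m\in\omega$.
Choose $N(m)$ so that
\[
\sigma^k_n(D_m)\le\sigma^k(D_m)+2^{-m}\qquad(k\le m,\ n>N(m)).
\]
By diffuseness and compactness, $D_m$ has a finite partition into clopen cells,
each of $\sigma^k_n$-measure less than $2^{-n}$ for all $k\le m$ and $n\le N(m)$.
Give the cells of all the sets $D_m$ independent symmetric random signs. This
defines a continuous $\phi$.

It suffices to show that the conclusion holds almost surely for a fixed $k$ and
for $v$ the indicator of a fixed clopen set $U$. Put
$c_{n,m}=\int_{U\cap D_m}\phi\,d\sigma^k_n$ and
$J_n=\{m\ge k:n\le N(m)\}$. The random variable $X_n=\sum_{m\in J_n}c_{n,m}$ is
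a sum of independent signs with nonnegative coefficients. These are less than
$2^{-n}$ and have sum at most one. So $\EE X_n^2\le2^{-n}$, and $X_n\to0$ almost
surely.

For fixed $m$, we have $m\notin J_n$ for large $n$, and
$c_{n,m}\to\int_{U\cap D_m}\phi\,d\sigma^k$. If $m\notin J_n$, then $|c_{n,m}|$
is at most $1$ for $m<k$, and at most $\sigma^k(D_m)+2^{-m}$ for $m\ge k$. By
dominated convergence,
$\sum_{m\notin J_n}c_{n,m}\to\int_{U\setminus F}\phi\,d\sigma^k$.
\end{proof}

\section{Building the space}\label{s-space}

\begin{proof}[Proof of Theorem \ref{main1}]
A family $(\sigma_\xi)_{\xi<\alpha}$ of measures on $\{-1,1\}^\alpha$ is coded by
the set of triples $(\xi,s,r)$ such that $\xi<\alpha$, $s\subseteq\alpha$ is
finite, $r$ is rational and $\sigma_\xi(\prod_{\beta\in s}w_\beta)>r$. By
$\diamondsuit$ there are sets $X_\alpha$, $\alpha<\omega_1$, such that for each
family $(\sigma_\xi)_{\xi<\omega_1}$ of measures on $\{-1,1\}^{\omega_1}$, the
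set $X_\alpha$ codes $(\sigma_\xi|\alpha)_{\xi<\alpha}$ for stationarily many
$\alpha$.

We construct the system of Section \ref{s-system}. At each stage we
\emph{register} at most four atomic or diffuse sequences. We maintain the
following condition:
\begin{itemize}
\item[(R)] If $\rho_n\to\rho$ was registered at stage $\beta\le\alpha$, then
$\rho_n^\alpha\to\rho^\alpha$.
\end{itemize}
Condition (R) passes to limit ordinals $\alpha\le\omega_1$, because
$\bigcup_{\beta<\alpha}C(K_\beta)$ is dense in $C(K_\alpha)$.

Suppose that $K_\alpha$ has been built. Using \CH, list the $\mu_\alpha$-null
Borel sets as $(E_{\alpha,\gamma})_{\gamma<\omega_1}$. Suppose that $X_\alpha$
codes a family $(\rho_\xi)_{\xi<\alpha}$ in $B_{C(K_\alpha)^*}$ with
$\rho_0\in\overline{\{\rho_\xi:0<\xi<\alpha\}}$. By metrizability and Lemma
\ref{decomposition}, some sequence $\rho_{\xi_n}\to\rho_0$ with $0<\xi_n<\alpha$
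is a linear combination of four atomic or diffuse sequences. Register these four.
If $X_\alpha$ codes no such family, register nothing.

Choose a closed $F_\alpha$ with $\mu_\alpha(F_\alpha)\ge1/2$ which misses the
preimages of the following countably many null sets: the sets $E_{\beta,\gamma}$
with $\beta,\gamma\le\alpha$, and the sets of atoms of the limits of the atomic
sequences registered so far. This secures (H1) and (H2).

The canonical extensions to $K_\alpha$ of the diffuse sequences registered so far
are again diffuse. Obtain $\phi_\alpha$ by applying Lemma \ref{random} to them.
By \eqref{ext}, condition (R) holds for these sequences at $\alpha+1$. For a
registered atomic sequence $\rho_n\to\rho$ we have $\rho^\alpha(F_\alpha)=0$. So
the bounded functions $u+v\phi_\alpha$ are continuous at $\rho^\alpha$-almost
every point. As the measures are positive, (R) at $\alpha+1$ follows from
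\eqref{ext} and the portmanteau theorem. This completes the construction, and
$\mu$ is nonseparable by Lemma \ref{canonical}.

Now let $\sigma_0$ be in the closure of $A\subseteq B_{C(K)^*}$. The ball has
weight at most $\omega_1$, so there are $\sigma_\xi\in A$, $0<\xi<\omega_1$, with
$\sigma_0$ in their closure. For a club of $\alpha<\omega_1$ we have
\[
\sigma_\xi=(\sigma_\xi|\alpha)^{\omega_1}\quad(\xi<\alpha)
\qquad\text{and}\qquad
\sigma_0|\alpha\in\overline{\{\sigma_\xi|\alpha:0<\xi<\alpha\}}.
\]
The first property comes from Lemma \ref{canonical}. The second comes from
closing off under the choice of an index $\xi$ for each neighbourhood of
$\sigma_0$ given by a rational radius and finitely many rational polynomials in
the $w_\beta$.

Take such an $\alpha$ for which $X_\alpha$ codes
$(\sigma_\xi|\alpha)_{\xi<\alpha}$. At stage $\alpha$ we chose a sequence
$\sigma_{\xi_n}|\alpha\to\sigma_0|\alpha$ and registered its components. By (R)
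and linearity,
\[
\sigma_{\xi_n}=(\sigma_{\xi_n}|\alpha)^{\omega_1}\longrightarrow
(\sigma_0|\alpha)^{\omega_1}=\sigma_0 .\qedhere
\]
\end{proof}

\section{Forcing uncountable tightness}\label{s-forcing}

\subsection{Targets and promises}

\begin{definition}
A \emph{target} consists of a compact countably tight space $Z$ with a base $\OO$
of size at most $\omega_1$, a point $z\in Z$, a set $Y\subseteq Z$ enumerated in
length at most $\omega_1$, and a decreasing sequence $(H_\alpha)_{\alpha<\omega_1}$
of closed separable subsets of $Z$. An open set is \emph{large} if it meets every
$H_\alpha$. We require:
\begin{itemize}
\item[(T1)] $\bigcap_\alpha H_\alpha=\{z\}$, and no $H_\alpha$ equals $\{z\}$.
\item[(T2)] If $O_n$, $n\in\omega$, are large open sets, then
$Y\cap H_\alpha\cap\bigcap_nO_n$ is dense in $H_\alpha$ for all sufficiently
large $\alpha$.
\end{itemize}
A \emph{promise} is a family $\B\subseteq\OO$ with large union.
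\end{definition}

Fix a target. By compactness, each neighbourhood of $z$ contains some $H_\alpha$.
If a promise is a union of countably many families, then one of them is a
promise. For $S\subseteq Z$ put $\B[S]=\{U\in\B:S\subseteq U\}$.

\begin{lemma}\label{derived}
For each promise $\B$ there is $\alpha$ such that
\[
\{W\in\OO:\B[W\cap H_\alpha]\text{ is a promise}\}
\]
is a promise.
\end{lemma}

We denote the least such $\alpha$ by $\alpha(\B)$, and the resulting promise by
$\B'$.

\begin{proof}
Otherwise there are $\alpha_0<\alpha_1<\dots$ such that $\B[W\cap H_{\alpha_n}]$
is not a promise whenever $W\in\OO$ meets $H_{\alpha_{n+1}}$. Let
$\beta=\sup_n\alpha_n$. Apply Lemma \ref{pi} to $C_n=H_{\alpha_n}$ at each point
of a countable dense subset of $H_\beta$. We get countably many $W\in\OO$, each
meeting all $H_{\alpha_n}$, such that every $U\in\B$ meeting $H_\beta$ lies in
one of the families $\B[W\cap H_{\alpha_n}]$. These $U$ form a promise. Hence one
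of the families is a promise, a contradiction.
\end{proof}

Consider triples $p=(a_p,\alpha_p,\Phi_p)$, where $a_p\subseteq Y$ is countable,
$\alpha_p<\omega_1$, and $\Phi_p$ is a countable set of promises. Put $q\le p$ if
\[
a_q\supseteq a_p,\qquad \alpha_q\ge\alpha_p,\qquad
a_q\setminus a_p\subseteq H_{\alpha_p},\qquad
\B[a_q\setminus a_p]\in\Phi_q\ \text{ for all }\B\in\Phi_p .
\]
This is a partial order, since $\B[S][S']=\B[S\cup S']$. Raising $\alpha_p$ or
adding a promise gives an extension of $p$. By (T1),
$\B_*=\{U\in\OO:z\notin\overline U\}$ is a promise. Let $\QQ$ be the set of
triples below $(\emptyset,0,\{\B_*\})$. We regard the target as part of $\QQ$,
so that it belongs to all the models considered.

\subsection{Generic conditions}

Let $M$ be a model and $\delta=M\cap\omega_1$.

\begin{definition}
A set $A\subseteq Y\cap M$ is \emph{thick} (for $M$) if for every
$F:\omega_1\to\omega_1$ in $M$ there are $\alpha<\delta$ and $W\in\OO\cap M$ with
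\[
W\cap H_{F(\alpha)}\ne\emptyset\qquad\text{and}\qquad
W\cap H_\alpha\cap Y\cap M\subseteq A .
\]
A point of $Z$ is \emph{$M$-typical} if it belongs to all $H_\alpha$,
$\alpha<\delta$, and to all large open sets in $M$.
\end{definition}

Typical points exist by (T2).

\begin{lemma}\label{thick}
\begin{enumerate}
\item[(a)] If $A$ is thick, $p\in\QQ\cap M$ and $D\in M$ is dense in $\QQ$, then
there is $q\le p$ in $D\cap M$ with $a_q\setminus a_p\subseteq A$.
\item[(b)] If an open set $O$ contains an $M$-typical point, then
$O\cap Y\cap M$ is thick.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\B_\alpha$ consist of those $W\in\OO$ for which no $q\le p$ in $D$
satisfies $a_q\setminus a_p\subseteq W\cap H_\alpha$. Suppose that $\B_\alpha$ is
a promise. Extend $(a_p,\max(\alpha_p,\alpha),\Phi_p\cup\{\B_\alpha\})$ to
$q\in D$. Then $a_q\setminus a_p\subseteq H_\alpha$ and
$\B_\alpha[a_q\setminus a_p]\neq\emptyset$, which contradicts the definition of
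$\B_\alpha$. So there is $F\in M$ with
$H_{F(\alpha)}\cap\bigcup\B_\alpha=\emptyset$ for all $\alpha$. Take $\alpha$ and
$W$ given by thickness. Then $W\notin\B_\alpha$, and a witness $q\in M$ to this
is as required.

(b) Given $F\in M$, take in $M$ an increasing sequence with
$\alpha_{n+1}\ge F(\alpha_n)$, and let $\beta<\delta$ be its supremum. The set
$O$ meets the separable set $H_\beta$, so it contains some $y\in H_\beta\cap M$.
Apply Lemma \ref{pi} in $M$ to $y$ and $C_n=H_{\alpha_n}$. It gives
$W\in\OO\cap M$ and $n$ with $W\cap H_{\alpha_n}\subseteq O$ and
$W\cap H_{\alpha_{n+1}}\ne\emptyset$.
\end{proof}

Let $p_0\ge p_1\ge\dots$ and $a=\bigcup_ma_{p_m}$. A \emph{task} is a pair
$(n,\B)$ with $\B\in\Phi_{p_n}$. For $m\ge n$ we then write
$\B_m=\B[a_{p_m}\setminus a_{p_n}]\in\Phi_{p_m}$. The task is \emph{fulfilled}
if for some $m\ge n$ and some $W\in\B_m'$ we have
\[
a\setminus a_{p_m}\subseteq W\cap H_{\alpha(\B_m)} .
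\]
In that case $\B[a\setminus a_{p_n}]\supseteq\B_m[W\cap H_{\alpha(\B_m)}]$ is a
promise. So if all tasks are fulfilled, the sequence has the lower bound
\begin{equation}\label{bound}
\Big(a,\ \sup_m\alpha_{p_m},\
\{\B[a\setminus a_{p_n}]:(n,\B)\text{ is a task}\}\Big).
\end{equation}
In the recursions below, the usual bookkeeping assigns to step $m$ a task
$(n,\B)$ with $n\le m$, so that every task is eventually considered.

\begin{lemma}\label{proper}
Let $(M_i)_{i\le\gamma}$ be a tower, $p\in\QQ\cap M_0$, and $O\subseteq Z$ open.
\begin{enumerate}
\item[(a)] If $O$ contains an $M_\gamma$-typical point, there is $q\le p$,
totally generic for all $M_i$, with $a_q\setminus a_p\subseteq O$.
\item[(b)] If the tower belongs to a model $N$ and $O$ contains an $N$-typical
point, then such a $q$ exists in $N$.
\end{enumerate}
In particular, $\QQ$ is totally proper and ${<}\omega_1$-proper.
\end{lemma}

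\begin{proof}
We use induction on $\gamma$, proving (a) first. Let $y\in O$ be
$M_\gamma$-typical.

Suppose that $\gamma=0$. Put $p_0=p$ and $O_0=O$. At step $m$, with task
$(n,\B)$, choose $W\in\B_m'$ containing $y$. This is possible because
$\bigcup\B_m'$ is a large open set in the model. Put $O_{m+1}=O_m\cap W$. Extend
$p_m$ by raising $\alpha_{p_m}$ to at least $\alpha(\B_m)$. Then use Lemma
\ref{thick} to extend further to a condition $p_{m+1}\in M_0$ in the $m$-th dense
set of $M_0$, with $a_{p_{m+1}}\setminus a_{p_m}\subseteq O_{m+1}$. All tasks are
fulfilled, and \eqref{bound} is as required.

If $\gamma$ is a successor, apply (b) to $(M_i)_{i<\gamma}$ with $N=M_\gamma$,
and then the case $\gamma=0$ to the single model $M_\gamma$.

If $\gamma$ is a limit, let $\gamma_0=0$ and let $\gamma_1<\gamma_2<\dots$ be
successor ordinals cofinal in $\gamma$. Run the recursion of the case $\gamma=0$
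with $p_m\in M_{\gamma_m}$. In place of Lemma \ref{thick}, apply (b) to the tower
$(M_i)_{\gamma_m\le i<\gamma_{m+1}}$, the model $M_{\gamma_{m+1}}$ and the set
$O_{m+1}$. Note that $y$ is typical for this model. The bound \eqref{bound} is
totally generic for all $M_i$ with $i<\gamma$, and so also for their union
$M_\gamma$.

Now we prove (b). By (T2) there is $\beta\in N$ such that the $M_\gamma$-typical
points of $H_\beta$ are dense in $H_\beta$. By separability and countable
tightness, countably many of them are dense, and we may take this countable set
in $N$. Since $O$ meets $H_\beta$, it contains an $M_\gamma$-typical point
$y\in N$.

Working in $N$, list the large open sets of $M_\gamma$ as $(\Omega_n)$. Choose
open $U_n\ni y$ with $\overline{U_{n+1}}\subseteq U_n\subseteq\Omega_n$, and an
increasing sequence $(\beta_n)$ cofinal in $M_\gamma\cap\omega_1$. Put
$C_n=\overline{U_n}\cap H_{\beta_n}$. All points of $\bigcap_nC_n$ are
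$M_\gamma$-typical and lie in every $U_n$. Lemma \ref{pi} gives $W\in N$ and $n$
such that $O'=W\cap U_n\in N$ contains an $M_\gamma$-typical point and
$O'\cap H_{\beta_n}\subseteq O$.

Let $j\le\gamma$ be least with $\beta_n\in M_j$. If $j=0$, let $p'=p$. Otherwise
$j$ is a successor and $y$ is $M_j$-typical. The inductive hypothesis (b) then
gives $p'\le p$ in $M_j$, totally generic for all $M_i$ with $i<j$, such that
$a_{p'}\setminus a_p\subseteq O$. Raise $\alpha_{p'}$ to at least $\beta_n$,
staying in $M_j$. Apply (a) to the resulting condition, the tower
$(M_i)_{j\le i\le\gamma}$ and $O'$. All these objects belong to $N$, so $q$ can
be found in $N$. Finally,
$a_q\setminus a_{p'}\subseteq O'\cap H_{\beta_n}\subseteq O$.
\end{proof}

\begin{lemma}\label{pic}
$\QQ$ has property {\rm (I)}.
\end{lemma}

\begin{proof}
The isomorphism $\iota$ fixes the target and the countable ordinals of $M$, and
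hence every point of $Y\cap M$. So $r$ and $\iota(r)$ have the same first two
coordinates for $r\in\QQ\cap M$. Also $\alpha(\iota(\B))=\alpha(\B)$ for every
promise $\B\in M$. By (T2) some $y$ is typical for both $M$ and $M'$.

Repeat the case $\gamma=0$ of Lemma \ref{proper}, but when forming $O_{m+1}$
intersect also with a member of $\iota(\B_m)'$ containing $y$. Then all tasks of
both $(p_m)$ and $(\iota(p_m))$ are fulfilled. The two bounds \eqref{bound}
differ only in their third coordinates, and taking the union of these gives a
common bound $q$. It forces that $\dot G\cap M$ is generated by $(p_m)$ and that
$\dot G\cap M'$ is generated by $(\iota(p_m))$.
\end{proof}

\begin{lemma}\label{kill}
Let $G\subseteq\QQ$ be generic and $X=\bigcup_{p\in G}a_p$. Every $U\in\OO$
containing $z$ meets $X$, but each countable subset of $X$ misses some such $U$.
\end{lemma}

\begin{proof}
Given $p$ and $\alpha$, take a sufficiently large $\beta$ above $\alpha$,
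$\alpha_p$ and all $\alpha(\B)$, $\B\in\Phi_p$. By (T2) there is
$y\in Y\cap H_\beta$ lying in $\bigcup\B'$ for all $\B\in\Phi_p$. Each
$\B[\{y\}]$ is then a promise. So $y\in a_p$, or else
$(a_p\cup\{y\},\alpha_p,\{\B[\{y\}]:\B\in\Phi_p\})$ extends $p$. By density, $X$
meets every $H_\alpha$, which proves the first claim.

By total properness, a countable subset of $X$ is contained in $a_p$ for some
$p\in G$. Since $\B_*[a_p]\ne\emptyset$, we have $z\notin\overline{a_p}$.
\end{proof}

\section{Targets in spaces of measures}\label{s-targets}

Throughout this section we assume $\diamondsuit$, and hence \CH. We fix a compact
$K$ of weight $\omega_1$ with a nonseparable $\mu\in P(K)$, and suppose that
$Z=P(K)$ is countably tight. Note that $Z$ has weight at most $\omega_1$. We
define a target in $Z$ in each of two cases.

\subsection{The nonsequential case}

Suppose that $Z$ is not sequential. By Fact \ref{top}(c), it has a countably
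compact subset $Y$ with a point $z\in\overline Y\setminus Y$. We may assume that
$|Y|\le\omega_1$: take a countable subset with $z$ in its closure, and close off
in $\omega_1$ steps by adding a cluster point for each sequence. Enumerate
$Y=\{y_\xi:\xi<\omega_1\}$.

\begin{lemma}\label{target1}
There is a target with these $Z$, $z$ and $Y$ such that each $Y\cap H_\alpha$ is
dense in $H_\alpha$, and every large open set contains some $Y\cap H_\alpha$.
\end{lemma}

We call this a target \emph{of the first kind}.

\begin{proof}
Let $(C_\alpha)_{\alpha<\omega_1}$ be a base of closed neighbourhoods of $z$. Let
$(X_\alpha)$ be a $\diamondsuit$-sequence guessing subsets of $Y$. We define
$H_\alpha\ni z$ recursively as closures of countable subsets of $Y$.

At stage $\alpha$, put $S=X_\alpha$ if $z\in\overline{X_\alpha\cap H_\beta}$ for
all $\beta<\alpha$, and $S=Y$ otherwise. In both cases
$z\in\overline{S\cap H_\beta}$ for all $\beta<\alpha$. By countable compactness,
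every closed neighbourhood of $z$ meets
\[
Y\cap C_\alpha\cap\bigcap_{\beta<\alpha}\overline{S\cap H_\beta}.
\]
So this set has a countable subset with $z$ in its closure. Let $H_\alpha$ be the
closure of that subset. Condition (T1) is clear.

Suppose that $O$ is open and that $X=Y\setminus O$ meets every $H_\alpha$. Then
$z\in\overline{X\cap H_\beta}$ for every $\beta$. By countable tightness, for a
club of $\alpha$ the point $z$ is in the closure of
$X\cap\{y_\xi:\xi<\alpha\}\cap H_\beta$ for all $\beta<\alpha$. If $X$ is guessed
at such an $\alpha>0$, then $H_\alpha\subseteq\overline X$, so $O$ is not large.
This proves the last claim, and (T2) follows.
\end{proof}

\subsection{The sequential case}

Suppose that $Z$ is sequential. Then $|Z|\le\omega_1^\omega=\omega_1$, and we put
$Y=Z$ and $z=\mu$. Write $C(K)$ as an increasing union of separable closed unital
subalgebras $E_\alpha$, $\alpha<\omega_1$. Let $\Sigma_\alpha$ be the
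$\sigma$-algebra generated by $E_\alpha$. Every element of $L_1(\mu)$ is, up to a
null set, $\Sigma_\alpha$-measurable for some $\alpha$. For $\nu\in P(K)$ put
\[
D_\alpha(\nu)=\{f\in L_\infty(\nu):f\ge0,\ \EE_\nu(f\mid\Sigma_\alpha)=1\},\qquad
H_\alpha(\nu)=\overline{\{f\nu:f\in D_\alpha(\nu)\}}.
\]
Let $R_\alpha(\nu)$ be the weak$^*$ compact set of positive functionals on
$L_\infty(\nu)$ which agree with $\nu$ on $\Sigma_\alpha$-measurable functions.
We view $D_\alpha(\nu)$ as a subset of $R_\alpha(\nu)$. The sets of our target
will be $H_\alpha=H_\alpha(\mu)$.

\begin{lemma}\label{states}
\begin{enumerate}
\item[(a)] $D_\alpha(\nu)$ is weak$^*$ dense in $R_\alpha(\nu)$. Hence
$H_\alpha(\nu)=\{\tau|C(K):\tau\in R_\alpha(\nu)\}$.
\item[(b)] Let $\tau\in R_\alpha(\nu)$, $\rho=\tau|C(K)$ and
$h\in D_\alpha(\rho)$. Let $h_k\in C(K)$, $0\le h_k\le c$, converge to $h$ in
$L_1(\rho)$. Then the functionals $u\mapsto\tau(h_ku)$ converge in norm to a
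functional $h\tau\in R_\alpha(\nu)$, with $h\tau\le c\tau$ and
$(h\tau)|C(K)=h\rho$.
\item[(c)] If $\rho\in H_\alpha(\nu)$, then
$H_\alpha(\rho)\subseteq H_\alpha(\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $u\in L_\infty(\nu)$ let $u^*$ be the least $\Sigma_\alpha$-measurable
majorant of $u$ in $L_\infty(\nu)$. Then $\tau(u)\le\int u^*d\nu$ for all
$\tau\in R_\alpha(\nu)$. Given $\varepsilon>0$, put $S=\{u>u^*-\varepsilon\}$ and
$s=\EE_\nu(1_S\mid\Sigma_\alpha)$. By the minimality of $u^*$, we have $s>0$
almost everywhere. Let $f_n$ be $1_S/s$ on $\{s>1/n\}$ and $1$ elsewhere. Then
$f_n\in D_\alpha(\nu)$ and
$\liminf_n\int uf_n\,d\nu\ge\int u^*d\nu-\varepsilon$. Since $D_\alpha(\nu)$ is
convex, the separation theorem gives (a).

(b) We have $|\tau((h_k-h_l)u)|\le\|u\|_\infty\|h_k-h_l\|_{L_1(\rho)}$. So the
limit exists, satisfies $0\le h\tau\le c\tau$, and restricts to $h\rho$. On
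$\Sigma_\alpha$-measurable functions $h\tau$ is dominated by $c\nu$, hence
$L_1(\nu)$-continuous. It agrees with $\nu$ on $E_\alpha$, which is dense among
these functions. Thus $h\tau\in R_\alpha(\nu)$.

Item (c) follows from (a) and (b).
\end{proof}

The extreme point argument in the next proof is that of Douglas \cite{douglas}.

\begin{lemma}\label{separable}
For each $\alpha$ there is a separable $\nu_\alpha\in P(K)$ with
$H_\alpha(\nu_\alpha)=H_\alpha$. In particular, $H_\alpha$ is separable.
\end{lemma}

\begin{proof}
Let $\rho\in H_\alpha$ be nonseparable. There is $h\in L_\infty(\rho)$ of norm
one annihilating $E_\alpha$. Then $1\pm h\in D_\alpha(\rho)$, so
$(1\pm h)\rho\in H_\alpha$ by Lemma \ref{states}(c). Thus the extreme points of
the compact convex set $H_\alpha$ are separable measures, and so are their convex
combinations.

By the Krein--Milman theorem and countable tightness, $\mu$ is in the closure of a
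sequence of separable measures $\rho_k\in H_\alpha$, $k\ge1$. The measure
$\nu_\alpha=\sum_k2^{-k}\rho_k$ is separable and belongs to $H_\alpha$. Each
$\rho_k$ has its density in $D_\alpha(\nu_\alpha)$, so
$\mu\in H_\alpha(\nu_\alpha)$. Now apply Lemma \ref{states}(c) twice.
\end{proof}

\begin{lemma}\label{tilt}
For every large open $O\subseteq Z$ there is $\alpha_0<\omega_1$ with the
following property. If $\gamma<\omega_1$ and $g\in D_{\alpha_0}(\mu)$ is
$\Sigma_\gamma$-measurable, then $gh\mu\in O$ for some $h\in D_\gamma(\mu)$.
\end{lemma}

\begin{proof}
For each $\xi$ choose $h_\xi\in D_\xi(\mu)$ with $h_\xi\mu\in O$. There are $n$,
$\varepsilon>0$, an uncountable $S\subseteq\omega_1$, and functions
$u^1_\xi,\dots,u^n_\xi$ in the unit ball of $C(K)$ for $\xi\in S$, such that
\[
\{\rho\in Z:|(\rho-h_\xi\mu)(u^j_\xi)|<\varepsilon\text{ for }j\le n\}\subseteq O .
\]
The functions $v^j_\xi=\EE_\mu(h_\xi u^j_\xi\mid\Sigma_\xi)$ are bounded by one.
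So the net $((v^j_\xi)_{j\le n})_{\xi\in S}$ has a weak cluster point
$(v^j)_{j\le n}$ in $L_2(\mu)^n$. Choose $\alpha_0$ so that all $v^j$ are
$\Sigma_{\alpha_0}$-measurable.

Let $g$ and $\gamma$ be as in the statement. For $\xi\in S$ with $\xi\ge\gamma$
we have $gh_\xi\mu\in Z$ and
\[
(gh_\xi\mu-h_\xi\mu)(u^j_\xi)=\int(g-1)v^j_\xi\,d\mu .
\]
Since $\int(g-1)v^j\,d\mu=0$, for some such $\xi$ all $n$ of these numbers have
modulus less than $\varepsilon$. Take $h=h_\xi$.
\end{proof}

\begin{lemma}\label{target2}
The objects $Z$, $z=\mu$, $Y=Z$ and $(H_\alpha)$ form a target.
\end{lemma}

We call this a target \emph{of the second kind}.

\begin{proof}
The sets $H_\alpha$ decrease, contain $\mu$, and are separable. Their members
agree with $\mu$ on $E_\alpha$, so $\bigcap_\alpha H_\alpha=\{\mu\}$. The first
paragraph of the proof of Lemma \ref{separable}, with $\rho=\mu$, shows that
$H_\alpha\neq\{\mu\}$.

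Let $O$ be large, $\alpha\ge\alpha_0$ and $g\in D_\alpha(\mu)$. For every
sufficiently large $\gamma$, Lemma \ref{tilt} gives a measure
$gh\mu\in O\cap H_\alpha$ which agrees with $g\mu$ on $E_\gamma$. So
$O\cap H_\alpha$ is dense in $H_\alpha$, and (T2) follows from the Baire category
theorem.
\end{proof}

\section{Completeness of the forcing}

\begin{proposition}\label{complete}
Let $\PP$ be totally proper, and let $\dot\QQ$ name the forcing of Section
\ref{s-forcing} for a target of one of the two kinds. Then $\dot\QQ$ is
2-complete for $\PP$.
\end{proposition}

Fix $N_0,N_1,N_2,\bar G,\dot q$ as in Definition \ref{def-complete}, and let $V$
be the ground model. An \emph{admissible extension} is a model $V[G]$, where
$G\subseteq\PP$ is generic and contains a lower bound of $\bar G$ which is
$N_1$-generic and $N_2$-generic. In such an extension the sets $N_i[G]$ are
elementary submodels of $H(\chi)^{V[G]}$, and $N_i[G]\cap V=N_i$. Put $M=N_0[G]$
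and $\delta=M\cap\omega_1$.

The transitive collapse of $M$ is determined by $N_0$ and $\bar G$, and belongs
to $N_1$. We identify elements and subsets of $M$ with their images in the
collapse. All subsets of $M$ then belong to $V$, because $\PP$ adds no reals. The
kind of the target, thickness, and the operations $\B\mapsto\alpha(\B)$ and
$\B\mapsto\B'$ on $M$ do not depend on the admissible extension. What does depend
on it is the trace on $M$ of an open set which is not in $M$.

\subsection{A criterion}

\begin{lemma}\label{criterion}
Suppose that $\A\in N_1$ is a nonempty family of thick sets such that the
following holds in every admissible extension:
\begin{itemize}
\item[$(*)$] For each $A\in\A$ and each promise $\B\in M$ there is $U\in\B$ with
$A\cap U\in\A$.
\end{itemize}
Then there is $G'$ as in Definition \ref{def-complete}.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the countable set of all functions $c\in N_2$ which assign to
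every promise $\B\in M$ and every $A\in\A\cap N_1$ a subset $c(\B,A)$ of $A$
belonging to $\A\cap N_1$. We claim that in each admissible extension some
$c\in\mathcal C$ is \emph{correct}, meaning that $c(\B,A)$ always has the form
$A\cap U$ with $U\in\B$.

Indeed, by elementarity the set $U$ in $(*)$ can be found in $N_1[G]$, and then
$A\cap U\in N_1[G]\cap V=N_1$. So a function of this form exists in $V[G]$, and
by elementarity also in $N_2[G]$. It is a countable subset of $V$, so it belongs
to $N_2[G]\cap V=N_2$.

In $V$ we now build decreasing sequences $p_m\in\QQ\cap M$ and
$A_m\in\A\cap N_1$, with $p_0$ the interpretation of $\dot q$. The bookkeeping
runs through all combinations of a function $c\in\mathcal C$ and a task $(n,\B)$.
At step $m$ put $A_{m+1}=c(\B_m',A_m)$ and raise $\alpha_{p_m}$ to at least
$\alpha(\B_m)$. Then use Lemma \ref{thick}(a) to find $p_{m+1}$ in the $m$-th
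dense set of $M$, with $a_{p_{m+1}}\setminus a_{p_m}\subseteq A_{m+1}$.

In any admissible extension, the steps which use a correct $c$ fulfil all tasks.
So $(p_m)$ has a lower bound there, and we let $G'$ be the filter it generates.
\end{proof}

\subsection{Targets of the first kind}

Let $\A$ be the family of all thick sets; it contains $Y\cap M$. To verify $(*)$,
work in an admissible extension and fix $A$ and $\B$.

List the functions $\omega_1\to\omega_1$ in $M$ as $(F_k)$, and let $(\beta_n)$
be increasing and cofinal in $\delta$. Let $F_n^*(\alpha)$ be the least limit
ordinal above $\alpha$ and $\beta_n$ which is closed under $F_0,\dots,F_n$. Then
$F_n^*\in M$. By thickness, and since $Y\cap H_\xi$ is dense in $H_\xi$, there
are $\alpha_n,W_n,y_n\in M$ with
\[
y_n\in Y\cap W_n\cap H_{F_n^*(\alpha_n)}\qquad\text{and}\qquad
W_n\cap H_{\alpha_n}\cap Y\cap M\subseteq A .
\]
The sequence $(y_n)$ has a cluster point $y\in Y$, which lies in $H_\alpha$ for
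all $\alpha<\delta$. By Lemma \ref{target1} and elementarity,
$Y\cap H_\alpha\subseteq\bigcup\B$ for some $\alpha<\delta$. Choose $U\in\B$
containing $y$.

To see that $A\cap U$ is thick, fix $k$ and take $n\ge k$ with $y_n\in U$. In $M$
choose $\alpha_n=\gamma_0<\gamma_1<\dots$ cofinal in $F_n^*(\alpha_n)$, and apply
Lemma \ref{pi} to $y_n$ and the sets $H_{\gamma_l}$. We get $W\in\OO\cap M$ and
$l$ such that $W\cap H_{\gamma_l}\subseteq U\cap W_n$ and $W$ meets
$\bigcap_iH_{\gamma_i}\subseteq H_{F_k(\gamma_l)}$. Then
$W\cap H_{\gamma_l}\cap Y\cap M\subseteq A\cap U$, as required.

\subsection{Targets of the second kind}

Here we use sequentiality to find approximations of $\mu$ which work in all
admissible extensions at once.

\begin{lemma}\label{borel}
In a sequential space, every point in the closure of a set $S$ is the limit of a
sequence from $S$ along a Borel filter on a countable set.
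\end{lemma}

\begin{proof}
The set of such limits contains $S$, and it is sequentially closed. Indeed,
suppose that $x_n\to x$ and that $x_n$ is the limit of $(s_{n,k})_k$ along
$\F_n$. Then $x$ is the limit of $(s_{n,k})_{n,k}$ along the Borel filter of sets
whose $n$-th section is in $\F_n$ for all but finitely many $n$.
\end{proof}

For $\alpha<\delta$, fix in $M$ a measure $\nu_\alpha$ as in Lemma
\ref{separable}, functions $f_{\alpha,k}\in D_\alpha(\nu_\alpha)$, and a Borel
filter $\F_\alpha$ along which $f_{\alpha,k}\nu_\alpha$ converges to $\mu$. The
filter is coded by a real in $M$, so it is the same in all admissible extensions
and belongs to $V$.

The separable space $L_1(\nu_\alpha)$ is the completion of
$L_1(\nu_\alpha)\cap M$. Its norm, order, unit and subspace of
$\Sigma_\alpha$-measurable functions can be read off from the collapse of $M$.
As no reals are added, we may regard $L_1(\nu_\alpha)$, and hence the algebra
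$L_\infty(\nu_\alpha)$, as objects of $V$ which are the same in all admissible
extensions. The natural map $C(K)\to L_\infty(\nu_\alpha)$ does depend on the
extension.

In $V$, let $\lambda_\alpha\in R_\alpha(\nu_\alpha)$ be the weak$^*$ limit of
$(f_{\alpha,k})_k$ along an ultrafilter extending $\F_\alpha$. We make all these
choices in $N_1$. In every admissible extension we then have
\begin{equation}\label{lambda}
\lambda_\alpha|C(K)=\mu\qquad(\alpha<\delta).
\end{equation}

Say that a sequence of sets converges to $y$ if each neighbourhood of $y$
contains all but finitely many of them. Call $A\subseteq Z\cap M$
\emph{$M$-open} if, whenever $y\in A$ and a sequence $(S_n)\in M$ of subsets of
$Z$ converges to $y$, we have $S_n\cap M\subseteq A$ for all but finitely many
$n$. This notion depends only on the collapse of $M$. The intersection of an
$M$-open set with an open set is $M$-open.

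Working in $V$, let $\A$ consist of the $M$-open sets $A$ for which there are a
constant $C$, a cofinal set $I\subseteq\delta$, and, for $\alpha\in I$,
functionals $\tau_\alpha\in R_\alpha(\nu_\alpha)$ with basic weak$^*$
neighbourhoods $\mathcal N_\alpha$, such that
\begin{equation}\label{good}
\tau_\alpha\le C\lambda_\alpha\qquad\text{and}\qquad
f\nu_\alpha\in A\ \text{ for all }f\in D_\alpha(\nu_\alpha)\cap M\cap\mathcal N_\alpha .
\end{equation}
Then $\A\in N_1$ and $Z\cap M\in\A$. The next two lemmas, with Lemma
\ref{criterion}, complete the proof of Proposition \ref{complete}. Both are
proved in an arbitrary admissible extension.

\begin{lemma}
Every $A\in\A$ is thick.
\end{lemma}

\begin{proof}
Given $F\in M$, take in $M$ an increasing sequence with
$\alpha_{n+1}\ge F(\alpha_n)$, and put $T=\bigcap_nH_{\alpha_n}$. Choose
$\alpha\in I$ above all $\alpha_n$. The set $D_\alpha(\nu_\alpha)\cap M$ is
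$L_1$-dense in $D_\alpha(\nu_\alpha)$, so it meets $\mathcal N_\alpha$ by Lemma
\ref{states}(a). Hence $A$ meets $H_\alpha\subseteq T$.

Let $T_0$ be the set of points of $T$ which have countable character in $T$. By
Fact \ref{top}(b), $T_0$ is dense in $T$. So $T$ is obtained from $T_0$ by
iterating the sequential closure. Take $y\in A\cap T$ which appears at the least
possible level. If $y\notin T_0$, then some sequence in $M$ of points of lower
levels converges to $y$. One of its terms is in the $M$-open set $A$, a
contradiction. Thus $y\in T_0$.

In $M$ choose decreasing neighbourhoods $W_n\in\OO$ of $y$ with
$T\cap\bigcap_n\overline{W_n}=\{y\}$. By compactness the sets
$W_n\cap H_{\alpha_n}$ converge to $y$. So
$W_n\cap H_{\alpha_n}\cap M\subseteq A$ for some $n$, while
$y\in W_n\cap H_{F(\alpha_n)}$.
\end{proof}

\begin{lemma}
The family $\A$ satisfies $(*)$.
\end{lemma}

\begin{proof}
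Let $A\in\A$, with witnesses as in \eqref{good}, and let $\B\in M$ be a promise.
Let $L_\alpha\subseteq L_\infty(\nu_\alpha)$ be a finite set consisting of $1$
and the functions which define $\mathcal N_\alpha$. By \eqref{lambda} and
\eqref{good}, for $\alpha\in I$, $u\in L_\alpha$ and $w\in C(K)$,
\[
|\tau_\alpha(wu)|\le C\|u\|_\infty\int|w|\,d\mu .
\]
So there is $g_{\alpha,u}\in L_\infty(\mu)$ with
$\tau_\alpha(wu)=\int wg_{\alpha,u}\,d\mu$ for all $w\in C(K)$. Write
$g_\alpha=g_{\alpha,1}$. Then $g_\alpha\in D_\alpha(\mu)$ and $g_\alpha\le C$.
Let $g$ be a weak cluster point in $L_2(\mu)$ of the net
$(g_\alpha)_{\alpha\in I}$. Then $g\in D_\beta(\mu)$ for every $\beta<\delta$.

Choose $\gamma\ge\delta$ such that $g$ and the countably many functions
$g_{\alpha,u}$ are $\Sigma_\gamma$-measurable. By elementarity, the ordinal
$\alpha_0$ of Lemma \ref{tilt} for $\bigcup\B$ can be taken below $\delta$. So
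there are $h\in D_\gamma(\mu)$ and $U\in\B$ with $gh\mu\in U$. The measures
$g_\alpha h\mu$ are in $Z$ and cluster at $gh\mu$. Hence
$I'=\{\alpha\in I:g_\alpha h\mu\in U\}$ is cofinal in $\delta$.

Take continuous $0\le h_k\le\|h\|_\infty$ converging to $h$ in $L_1(\mu)$, and
let $\alpha\in I'$. Since $g_\alpha$ is $\Sigma_\gamma$-measurable, we have
$h\in D_\alpha(g_\alpha\mu)$. Lemma \ref{states}(b) gives
$\tau_\alpha'=h\tau_\alpha\in R_\alpha(\nu_\alpha)$ with
\[
\tau_\alpha'\le C\|h\|_\infty\lambda_\alpha\qquad\text{and}\qquad
\tau_\alpha'|C(K)=g_\alpha h\mu\in U .
\]
For $u\in L_\alpha$ we have
\[
\tau_\alpha'(u)=\lim_k\tau_\alpha(h_ku)=\int hg_{\alpha,u}\,d\mu
=\int g_{\alpha,u}\,d\mu=\tau_\alpha(u),
\]
so $\tau'_\alpha\in\mathcal N_\alpha$. Choose a basic neighbourhood
$\mathcal N_\alpha'\subseteq\mathcal N_\alpha$ of $\tau'_\alpha$ so small that
$\tau|C(K)\in U$ for all $\tau\in\mathcal N_\alpha'\cap R_\alpha(\nu_\alpha)$.
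Then \eqref{good} holds for the $M$-open set $A\cap U$, with
$(\tau_\alpha',\mathcal N_\alpha')_{\alpha\in I'}$ and the constant
$C\|h\|_\infty$.

It remains to see that these witnesses are in $V$. The classes of the functions
$h_k$ in $L_\infty(\nu_\alpha)$ form an $\omega$-sequence of elements of $V$, so
this sequence is in $V$. Hence so is the norm limit $\tau_\alpha'$. The
neighbourhood $\mathcal N'_\alpha$ is given by finitely many elements of
$L_\infty(\nu_\alpha)$ and a real. The whole family is countable, so it belongs
to $V$. Therefore $A\cap U\in\A$.
\end{proof}

\section{Building the model}\label{s-model}

\begin{proof}[Proof of Theorem \ref{main2}]
Start with a model $V$ of {\sf GCH}. We define a countable support iteration
$(\PP_\xi,\dot\QQ_\xi)_{\xi<\omega_2}$.

At even stages, including limit stages, we add a subset of $\omega_1$ with
countable conditions. This makes $\diamondsuit$ true at the next stage. The
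forcing is $\sigma$-closed and of size $\omega_1$, so it satisfies the hypotheses
of both parts of Fact \ref{iteration}.

At an odd stage, a bookkeeping function supplies a subset of $\omega_1$. Suppose
that it codes a Banach lattice $E=C(K)$ of density $\omega_1$, with its unit, and
a nonseparable $\mu\in P(K)$, and that $P(K)$ is countably tight. Then we force
with the poset of Section \ref{s-forcing} for the target given by Lemma
\ref{target1} or Lemma \ref{target2}. Otherwise we force trivially.

By induction, using Lemmas \ref{proper} and \ref{pic}, Proposition
\ref{complete} and Fact \ref{iteration}, each $\PP_\xi$ with $\xi\le\omega_2$ is
totally proper and has the $\aleph_2$-c.c. In particular \CH\ is preserved. The
conditions of each iterand are coded by subsets of $\omega_1$. So the usual
counting of names shows that each $\PP_\xi$ has a dense subset of size at most
$\omega_2$ and forces $2^{\omega_1}=\omega_2$. Every subset of $\omega_1$ in the
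final model appears at an intermediate stage. We may therefore arrange that each
of them is supplied at some later odd stage.

Suppose that in the final model a compact $K_0$ carries a nonseparable measure
$\mu_0$ and that $P(K_0)$ is countably tight. Take a closed unital subalgebra
$E\subseteq C(K_0)$ of density $\omega_1$ which is nonseparable in $L_1(\mu_0)$,
and let $\mu=\mu_0|E$. The space of states of $E$, that is, of positive
functionals taking the value one at the unit, is a continuous image of the
compact space $P(K_0)$. So it is countably tight.

By \CH, the Banach lattice $E$, its unit and $\mu$ are coded by a subset of
$\omega_1$, which is supplied at some odd stage $\eta$. The model at stage $\eta$
has the same $\omega$-sequences of elements of $E$ as the final model. So there,
too, $E$ is an abstract $M$-space with unit, hence of the form $C(K)$ by
Kakutani's theorem, and $\mu$ is a nonseparable measure on $K$.

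Either $P(K)$ is not countably tight at stage $\eta$, or we forced with a target
in $P(K)$ and Lemma \ref{kill} applies. In both cases some intermediate model
contains a set $X$ of states of $E$ and a state $z$ with two properties: every
basic weak$^*$ neighbourhood of $z$ meets $X$, and every countable subset of $X$
misses one of these neighbourhoods. The rest of the iteration changes neither
$E$ nor the family of countable subsets of $X$. So both properties hold in the
final model, contradicting the countable tightness of the space of states of $E$.
\end{proof}

\end{document}
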